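# Embedded curves relative to a symplectic divisor: a short proof of the McDuff–Opshtein theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** McDuff and Opshtein gave five conditions under which a class with nonzero Gromov invariant has an embedded holomorphic representative adapted to a symplectic divisor. We give a short proof of their theorem. It also shows that such a representative exists for every good class and every divisor, which answers their Question 1.2.6. We then give a short proof of their relative "deformation implies isotopy" theorem.

## 1. Results

### Setting

We follow [MO]. Let $(M,\omega)$ be a closed connected symplectic 4-manifold. A *singular set* $S=\bigcup S_i$ is a finite union of closed connected embedded symplectic surfaces that meet transversally and $\omega$-orthogonally.

A *fibered neighborhood* $N=\bigcup N_i$ is a plumbing of closed disc bundles $\pi_i:N_i\to S_i$ whose fibers are $\omega$-orthogonal to $S_i$. The $N_i$ overlap in bidiscs around the crossings, where the $\pi_i$ are the two projections. The germs of the $\pi_i$ are fixed.

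Let $\mathcal J(S,N)$ be the space of $\omega$-tame almost complex structures that are integrable on $N$ and make every $S_i$ and $\pi_i$ holomorphic. Put $\mathcal J(S)=\bigcup_N\mathcal J(S,N)$. A subset of $\mathcal J(S)$ is *residual* if it meets each $\mathcal J(S,N)$ in a residual set.

For $B\in H_2(M;\mathbb Z)$ put
$$g(B)=1+\tfrac12\big(B^2-c_1(B)\big),\qquad k(B)=\tfrac12\big(B^2+c_1(B)\big)=B^2+1-g(B).$$
Call $S_i$ *regular* if $k(S_i)\ge0$ and *irregular* otherwise. Let $\mathcal E$ be the set of classes of symplectic $(-1)$-spheres, and let $\mathrm{Gr}$ be Taubes's Gromov invariant. A class $A\neq0$ is *$S$-good* if:

- $\mathrm{Gr}(A)\ne0$;
- $A$ is primitive when $A^2=0$;
- $A\cdot E\ge0$ for all $E\in\mathcal E\setminus\{A\}$, and $A\cdot S_i\ge0$ for all $i$.

The proofs in [MO, §3.1] start from the assertion that $\mathrm{Gr}(A)$ counts connected embedded curves. We make this explicit:

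> **(†)** For generic tame $J$, the signed count of connected embedded $J$-curves in class $A$ through $k(A)$ generic points is nonzero.

For $S$-good $A$, this is automatic if $g(A)=0$. It is also automatic if $b^+=1$, with primitivity read modulo torsion. Both claims are checked in §3.

### Statements

**Theorem A.** For every singular set $S$, every $S$-good class is represented by an embedded surface that is $J$-holomorphic for some $J\in\mathcal J(S)$. Under (†) the surface can be chosen connected.

**Theorem B.** Let $A$ be $S$-good, and assume one of the following, numbered as in [MO].

- **(iii)** $A\in\mathcal E$.
- **(iv)** $g(A)=0$.
- **(v)** $A\cdot S_i+c_1(S_i)\ge0$ for each irregular $S_i$, the class $A$ is not a nonnegative integer combination of the irregular $S_i$, and (†) holds.

Then there is a residual set $\mathcal J_{emb}\subset\mathcal J(S)$ such that $A$ has a connected embedded $J$-holomorphic representative for every $J\in\mathcal J_{emb}$. Any two elements of $\mathcal J_{emb}$ are joined by a path $J_t\in\mathcal J(S)$ that carries a smooth family of such representatives.

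The main theorem of McDuff and Opshtein [MO, Theorem 1.2.7] has two parts.

- Its cases (i) and (ii) are Theorem A when the negative components of $S$ are exceptional spheres, apart from at most one sphere of square $-2$, $-3$ or $-4$.
- Its cases (iii)–(v) are Theorem B, with the stronger assumption in (v) that $c_1(S_i)=0$ for irregular $S_i$.

Condition (†) is used there but is not listed as a hypothesis. It cannot be omitted. In §7 we show that, without it, case (v) is false for $b^+>1$, even if $S=\emptyset$ and disconnected representatives are allowed.

We also reprove their second main result [MO, Theorem 1.2.12].

**Theorem C.** Let $M$ be a blow-up of a rational or ruled manifold. Let $\omega_t$, $t\in[0,1]$, be a path of symplectic forms that are nondegenerate on each $S_i$, with $\omega_0=\omega$ and $[\omega_1]=[\omega]$. Then this path is homotopic, with fixed endpoints and through such forms, to a path of constant cohomology class. If $\omega_1=\omega$ near $S$, the final path can be taken equal to $\omega$ near $S$.

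### Previous work and what is new

To my knowledge, [MO] contains the only previous proof of their full theorem, and Theorem A is new for general $S$. The proofs of Theorems A and B occupy §§3–5 and assume no result of [MO].

**Cases (i) and (ii).** In [MO], a degenerate curve is smoothed by a five-case amalgamation, patching of branched covers, and an induction on multiplicities. We use the single equation $s=\varepsilon\sigma$. This device is due to Donaldson and Smith [DS] for transverse unions of embedded surfaces; see also Muñoz and Rojo [MR]. We prove a version that allows arbitrary singularities and keeps $J$ fixed near $S$. It also covers the configurations left unresolved in [MO, Example 4.1.2].

**Cases (iii)–(v).** The dimension counts originate with Biran [Bi] and Li–Zhang [LZ]. We do them one component at a time. This removes the need to resolve or regroup components, to recognize rational and ruled manifolds, and to use wall crossing for auxiliary classes.

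**Theorem C.** In [MO] one inflates along families of nodal curves. Dorfmeister, Li and Wu [DLW] showed that embedded curves suffice for a single inflation, but did not treat families. We use convexity of the set of taming forms, as in [M2], and need no family of curves. The tame inflation lemma required is known [M2, CPP], and we give a direct proof of it.

## 2. Standard facts

A *curve* is the image of a simple $J$-holomorphic map from a closed connected Riemann surface. A *cycle* is a finite sum $\Theta=\sum m_aC_a$ of distinct curves with positive integer coefficients. It is *connected* if its support is.

**(F1) Local structure** ([MW]; [MS, Appendix E]). Distinct curves meet in finitely many points, each counting positively. The domain of a curve $C$ has genus at most $g(C)$, with equality exactly when $C$ is embedded. A finite union of curves has finitely many singular points. Near each of them it is complex analytic in some $C^1$ chart whose differential at that point is complex linear.

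In particular, let $C$ have multiplicity $m$ in a cycle of class $A$. Then
$$C^2\ge0\ \Longrightarrow\ A\cdot C\ge C^2,\tag{1}$$
with equality only if $C$ is disjoint from the other components and $(m-1)C^2=0$.

**(F2) Existence** ([T]). The invariant $\mathrm{Gr}(A)$ is a weighted count of cycles in class $A$ through $k(A)$ points, for generic data. The counted cycles have disjoint embedded components, of multiplicity one except for square-zero tori. A single curve of multiplicity one is weighted by its orientation sign. If $\mathrm{Gr}(A)\neq0$ then $k(A)\ge0$, with equality when $b^+>1$. Both $\mathrm{Gr}$ and $\mathcal E$ are deformation invariant.

By Gromov compactness, if $\mathrm{Gr}(A)\ne0$, then for every tame $J$ and any $k(A)$ points there is a cycle in class $A$ through those points. Under (†) there is a connected one.

**(F3) Transversality** ([MS, Chapter 3]; [W, Chapter 2]). Let $K\subset M$ be closed and let $\mathbf x\subset M\setminus K$ be finite. After a generic perturbation of $J$ off $K$, all curves not contained in $K$ are regular, also with point constraints in $\mathbf x$. Those of genus $h$ and class $B$ through $n$ given points of $\mathbf x$ form an oriented manifold of dimension
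$$2\big(k(B)-(g(B)-h)-n\big).$$
For a generic path $(J_t,\mathbf x_t)$ the dimension is one greater. If the endpoints are prescribed, this holds over $0<t<1$.

Call a curve *inner* if it lies in $K$ and *outer* otherwise, and put $n(C)=\#(C\cap\mathbf x)$. Call $(J,\mathbf x)$ *general* if every outer curve satisfies
$$n(C)\le k(C),\quad\text{with equality only if }C\text{ is embedded.}\tag{2}$$
Generic pairs are general. Since the displayed dimension is even, so is every pair along a generic path, apart from prescribed endpoints.

**(F4) Extension.** The tame complex structures on a symplectic vector space form a contractible space. So do those that preserve a given symplectic plane. Hence tame structures extend from neighborhoods of closed sets, also in families, while keeping an embedded symplectic surface holomorphic.

## 3. Three lemmas on cycles

In this section either $K=N$ and $J\in\mathcal J(S,N)$, or $K=S$ and $J$ is any tame structure making the $S_i$ holomorphic. The first lemma refines an observation in [MO, Lemma 2.2.4].

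**Lemma 1.** A cycle $Z$ contained in $K$ is homologous to a cycle $\sum\ell_iS_i$ with $\ell_i\ge0$, which is connected if $Z$ is.

*Proof.* This is clear for $K=S$. For $K=N$, write $[Z]=\sum\ell_i[S_i]$ in $H_2(N)$. Over the part of $S_i$ outside the bidiscs, $\pi_i|_Z$ is a proper holomorphic map of degree $\ell_i$, and no closed curve lies in a fiber. So $\ell_i\ge0$, and $Z$ meets this part of $N_i$ exactly when $\ell_i>0$. If $Z$ is connected, it follows that the union of the $N_i$ with $\ell_i>0$ is connected. ∎

In the next two lemmas, $A$ is $S$-good, $(J,\mathbf x)$ is general, $|\mathbf x|=k(A)$, and $\Theta=\sum m_aC_a$ is a cycle in class $A$ through $\mathbf x$.

**Lemma 2.** If $A\in\mathcal E$, then $\Theta$ is a single embedded outer sphere. Otherwise $A\cdot C_a\ge0$ for all $a$, and so $A^2\ge0$.

*Proof.* Suppose $A\cdot C<0$ for some component $C$. By Lemma 1, $C$ is outer, and by (1), $C^2<0$. By (2), $C^2+1-g(C)\ge0$. So $C$ is an embedded $(-1)$-sphere. Goodness forces $[C]=A$, and comparing areas gives $\Theta=C$. Conversely, if $A\in\mathcal E$, such a component exists because $A^2<0$. ∎

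*Remark on (†).* Apply Lemma 2 with $S=\emptyset$ to a cycle counted by $\mathrm{Gr}(A)$. If $A\in\mathcal E$, we get (†). Otherwise the components are disjoint and have nonnegative square. If $b^+=1$ and the cycle is not a single curve of multiplicity one, the light cone lemma makes the classes of its components proportional and of square zero. Then $A^2=0$ and $A$ is divisible modulo torsion. This proves the claim for $b^+=1$.

If $g(A)=0$ and $A\notin\mathcal E$, then $k(A)=A^2+1>0$, so $b^+=1$. If also $A^2=0$, then $c_1(A)=2$. Square-zero classes have even $c_1$, so $A$ is primitive modulo torsion. Thus (†) holds whenever $g(A)=0$.

Define a linear function on $H_2(M)$ by
$$e(B)=A\cdot B+c_1(B).$$

**Lemma 3.** Let $A\notin\mathcal E$, and let $Z$ be the inner part of $\Theta$. If $e(Z)\ge0$, then $e(Z)=0$. In that case every outer component $C_a$ is embedded and disjoint from the other components, with $C_a^2\ge0$ and $(m_a-1)C_a^2=0$.

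*Proof.* Every component satisfies $A\cdot C_a\ge C_a^2$. This is (1) if $C_a^2\ge0$, and it holds strictly by Lemma 2 if $C_a^2<0$. For outer components, (2) therefore gives $e(C_a)\ge2k(C_a)\ge2n(C_a)$. Hence
$$2k(A)=e(A)=e(Z)+\sum_{\rm outer}m_a\,e(C_a)\ \ge\ 2\sum_{\rm outer}n(C_a)\ \ge\ 2k(A).$$
Equality holds throughout. The equality cases of (1) and (2) give the result. ∎

## 4. Proof of Theorem A

**Proposition 4.** Let $J\in\mathcal J(S)$, and let $\Theta=\sum m_aC_a$ be a $J$-cycle in a class $A$ with $A\cdot C_a\ge0$ for all $a$. Then $A$ is represented by an embedded surface that is holomorphic for some $J'\in\mathcal J(S)$. If $\Theta$ is connected, the components of this surface are all homologous.

*Proof.* **Charts.** Let $D=\bigcup C_a$. On each $C_a$ choose $A\cdot C_a$ smooth points of $D\cup S$, and let $Q$ be the set of all these points. Let $P$ consist of $Q$ and the singular points of $D\cup S$ that lie on $D$.

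Choose small disjoint balls $B_p$, $p\in P$, with $C^1$ charts in which $\omega$ tames the standard complex structure and each $C_a$ has a reduced holomorphic equation $F_a$. We take $F_a=1$ if $p\notin C_a$. If $p\in S$, use a $J$-holomorphic chart. Otherwise use (F1), and keep $B_p$ off $S$. At a point of $Q\cap C_a$, take centered coordinates $(z,w)$ with $F_a=w$.

**The section $s$.** For each $a$ we construct a $C^1$ complex line bundle $L_a$ and a $C^1$ section $s_a$ vanishing exactly on $C_a$. Near $P$, take the trivial bundle and $F_a$. On a thin tubular neighborhood of the rest of $C_a$, take the pulled-back normal bundle and its tautological section.

These must be matched over compact collars in $C_a\cap(B_p\setminus p)$. Let $\lambda$ be a smooth trivialization of the normal bundle over the collars that is $C^0$-close to $dF_a$. Choose the complex structure on the normal bundle to make $\lambda$ complex linear. Then interpolate between the functions $F_a$ and $\lambda$ by a cutoff on the collars. The normal derivative stays invertible, so no new zeros appear in a thin tube.

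Finally, use $s_a$ to glue in the trivial bundle over $M\setminus C_a$. Away from the finite set $P$, the section $s_a$ vanishes transversally and positively. Hence $c_1(L_a)=\mathrm{PD}[C_a]$. Put
$$L=\bigotimes L_a^{m_a},\qquad s=\prod s_a^{m_a}.$$

**The section $\sigma$.** In the given trivializations of $L$, set $\sigma=z$ near each point of $Q$ and $\sigma=1$ near each point of $P\setminus Q$. On the normalization of $C_a$ we have prescribed $A\cdot C_a$ positive zeros, which is the degree of $L$ there. So $\sigma$ extends over $D$ without further zeros. Extend it over $M$, approximating away from $P$ to make it $C^1$. Shrink the balls so that the local formulas for $s$ and $\sigma$ hold near their closures.

**The surface.** For small $\varepsilon\in\mathbb C\setminus0$, put
$$\Sigma_\varepsilon=\{s=\varepsilon\sigma\}.$$
There are three local pictures.

- In a ball centered on $Q$, it is the smooth complex curve $w^{m_a}=\varepsilon z$.
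- In any other ball it is $\prod F_a^{m_a}=\varepsilon$. This is a smooth complex curve, since a holomorphic function has finitely many critical values on a compact set.
- Near a point of $C_a$ outside the balls, taking a root of a nonvanishing factor gives $s/\sigma=v^{m_a}$. Here $v$ is a $C^1$ submersion to $\mathbb C$ that cuts out $C_a$ positively. By continuity of $\ker dv$, its level sets near that point are symplectic. Locally $\Sigma_\varepsilon$ is a union of $m_a$ of them.

Finitely many of these neighborhoods cover $D$, and they contain $\Sigma_\varepsilon$ for $0<|\varepsilon|<\varepsilon_0$. So $s-\varepsilon\sigma$ vanishes transversally, and $\omega$ is positive on its oriented zero set. Thus $\Sigma_\varepsilon$ is a $C^1$ symplectic surface in class $A$.

We have $\Sigma_\varepsilon\cap D=Q$, and any $S_i\not\subset D$ meets $D$ only in $P$. For small $\varepsilon$, the set $\Sigma_\varepsilon\cap S$ therefore lies in the balls centered on $S$. There $\Sigma_\varepsilon$ is smooth and $J$-holomorphic. Make $\Sigma_\varepsilon$ smooth by a $C^1$-small perturbation away from $S$. By (F4), it is then holomorphic for a tame $J'$ equal to $J$ near $S$. This $J'$ lies in $\mathcal J(S)$.

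**Components.** Suppose $D$ is connected. Then $D\setminus Q$ lies in one component $V$ of the open set $\{|s|<\varepsilon_0|\sigma|\}$. To $y\in V\setminus D$ assign the class of the component of $\Sigma_{s(y)/\sigma(y)}$ through $y$. This class is locally constant, so it is constant on the connected set $V\setminus D$.

Now follow any component of $\Sigma_\varepsilon$ as $\varepsilon\to0$. It cannot lie in a ball, where $\omega$ is exact. Its points outside the balls approach $D$, so it eventually meets $V\setminus D$. Hence all components have the same class. ∎

*Proof of Theorem A.* Take a general pair with $J\in\mathcal J(S,N)$. By (F2) there is a cycle in class $A$ through $\mathbf x$, connected if (†) holds. By Lemma 2, either it is an embedded sphere or Proposition 4 applies. If the resulting surface has $r>1$ components, all of class $B$, then $B^2=0$ and $A=rB$. This contradicts goodness. ∎

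## 5. Proof of Theorem B

The statement about paths needs the following elementary fact, which is implicit in [MO].

**Lemma 5.** Any two elements of $\mathcal J(S)$ are joined by a smooth path in some $\mathcal J(S,N)$.

*Proof.* By (F4) it suffices to connect their germs along $S$. An adapted germ preserves the $\omega$-orthogonal splitting $TS_i\oplus\ker d\pi_i$. So it is tame whenever it orients both summands correctly.

At a crossing, $J=j\oplus j'$ is a product. Choose compactly supported isotopies $\phi^u,\psi^u$ of the two discs, fixing $0$, whose time-one maps pull $j,j'$ back to the standard structure near $0$. Let $\chi$ be a compactly supported cutoff equal to $1$ near $0$ and near their supports. The maps
$$(z,w)\mapsto\big(\phi^{u\chi(w)}(z),\ \psi^{u\chi(z)}(w)\big)$$
are fiber-preserving diffeomorphisms near $S$. Pulling back by them makes $J$ standard near the crossings.

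Next pull back by fiberwise dilations of each $N_i$, with factor tending to $0$. This fixes $J$ near the crossings and deforms it smoothly to the holomorphic normal bundle of $S_i$. Such a structure consists of complex structures on the base and the fibers, together with a $\bar\partial$-operator. Over a curve there is no integrability condition. These data, prescribed near the crossings, form a connected space. ∎

If $A=[S_i]$ for some $i$, take $\mathcal J_{emb}=\mathcal J(S)$ and use the curve $S_i$ itself. Assume from now on that $A\ne[S_i]$ for all $i$.

**Claim.** Let $J\in\mathcal J(S,N)$ and let $(J,\mathbf x)$ be general, with $|\mathbf x|=k(A)$. Then every connected cycle $\Theta$ in class $A$ through $\mathbf x$ is a single embedded outer curve of multiplicity one.

*Case (iii).* This is Lemma 2. In the other cases we may assume $A\notin\mathcal E$.

*Case (iv).* Here $k(A)=A^2+1\ge1$. Suppose $\Theta$ has at least two components. Then each component satisfies $n(C)\le A\cdot C$. For $n(C)=0$ this is Lemma 2. Otherwise $1\le n(C)\le k(C)\le C^2+1$, and (1) together with connectedness gives $C^2+1\le A\cdot C$. Summing over the components yields $A^2+1\le A^2$, which is absurd.

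So $\Theta=mC$ with $C$ outer, and
$$m^2C^2+1=n(C)\le k(C)\le C^2+1.$$
Since $C^2\ge0$, this forces $m=1$ or $A^2=0$. In the latter case primitivity gives $m=1$. By (2), $C$ is embedded.

*Case (v).* Use Lemma 1 to replace the inner part $Z$ of $\Theta$ by $\sum\ell_iS_i$. This gives a cycle $\Theta'$ in class $A$. For irregular $S_i$ we have $e(S_i)\ge0$ by hypothesis. For regular $S_i$ with $\ell_i>0$ we have $A\cdot S_i\ge S_i^2$, by goodness if $S_i^2<0$ and by (1) otherwise. So $e(S_i)\ge2k(S_i)\ge0$. Thus $e(Z)\ge0$, and Lemma 3 applies.

If $\Theta$ has an outer component $C$, then Lemma 3, connectedness and primitivity show that $\Theta=C$ and that $C$ is embedded.

Otherwise $\Theta'=\sum\ell_iS_i$ is connected, and by hypothesis it contains a regular $S_i$. Since $e(Z)=0$, we have $e(S_i)=0$, and hence $S_i^2=A\cdot S_i\ge0$. The equality case of (1) and primitivity give $\Theta'=S_i$, which we excluded. This proves the Claim.

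**The residual set.** Let $\mathcal J_{emb}$ consist of those $J\in\mathcal J(S)$ for which there is a set $\mathbf x\subset M\setminus S$ of $k(A)$ points with the following property: every connected cycle in class $A$ through $\mathbf x$ is an embedded curve of multiplicity one, regular for the constrained problem.

By the Claim and (F3), $\mathcal J_{emb}$ is residual. For such a pair $(J,\mathbf x)$, compactness and the implicit function theorem identify these curves, with their signs, with the connected curves of any nearby generic pair. Condition (†) holds in all three cases, so their signed count is nonzero.

**Paths.** Let $J_0,J_1\in\mathcal J_{emb}$, with point sets $\mathbf x_0,\mathbf x_1$. By Lemma 5, for small $N$ we can join these data by $J_t\in\mathcal J(S,N)$ and $\mathbf x_t\subset M\setminus N$. Perturb $J_t$ generically off $N$ for $0<t<1$.

Consider the pairs $(t,C)$, where $C$ is a connected embedded $J_t$-curve in class $A$ through $\mathbf x_t$. By the Claim and (F3), they form an oriented 1-manifold with boundary over $t=0,1$. It is compact, because any Gromov limit is a connected cycle, hence again an embedded curve of genus $g(A)$.

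The signed count at $t=0$ is nonzero, so some component is an arc from $t=0$ to $t=1$. Parametrizing this arc gives the required path and family. ∎

## 6. Proof of Theorem C

**Lemma 6 (tame inflation).** Let a symplectic form $\Omega$ tame $J$, and let $C$ be an embedded $J$-curve with $C^2\ge0$. For every $\delta>0$ there is a closed form $\rho$ Poincaré dual to $C$ such that $\delta\Omega+\rho$ tames $J$.

*Proof.* Identify a neighborhood of $C$ with a neighborhood of the zero section of its normal bundle $\pi:\nu\to C$, by a map whose differential is complex linear along $C$. Choose a unitary connection whose Chern form $\eta$ is nonnegative. Let $r$ be the fiber norm and $\alpha$ the angular form, so that $d\alpha=-2\pi\,\pi^*\eta$. The connection defines an almost complex structure $J_\nu$ with $J-J_\nu=O(r)$.

The form $\beta=d\log r+i\alpha$ is $J_\nu$-linear and of size $O(1/r)$. Its $J$-antilinear part $\beta^{0,1}$ is therefore bounded. So for some constant $c$ and all unit vectors $v$ near $C$,
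$$(d\log r\wedge\alpha)(v,Jv)=|\beta^{1,0}(v)|^2-|\beta^{0,1}(v)|^2\ge-c,\qquad \pi^*\eta(v,Jv)\ge-cr.$$

Take a nonincreasing function $f$ with $f=1$ on $(-\infty,-3R]$, $f=0$ on $[-R,\infty)$ and $|f'|\le1/R$. Then
$$\rho=-\tfrac1{2\pi}\,d\big(f(\log r)\,\alpha\big)=f\,\pi^*\eta+\tfrac1{2\pi}|f'|\;d\log r\wedge\alpha$$
extends smoothly over $C$ as a Thom form. It satisfies $\rho(v,Jv)\ge-c(e^{-R}+1/R)$. Take $R$ large. ∎

**Straightening at crossings.** At a crossing, $\omega$ is the sum of its restrictions to the two branches, and $\omega_t$ is positive on both. Hence $\omega\wedge\omega_t>0$ there, and convex combinations of $\omega$ and $\omega_t$ are symplectic nearby.

In local coordinates $y$, let $\gamma_t=O(|y|)$ be the radial primitive of $\omega-\omega_t$. Let $\chi$ be a cutoff with small support, equal to $1$ near $0$, with $|y||d\chi|$ small. For $u\in[0,1]$, the forms $\omega_t+u\,d(\chi\gamma_t)$ are uniformly close to those convex combinations. So they are symplectic and positive on $S$. At $u=1$ they equal $\omega$ near the crossing.

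This deformation preserves cohomology classes, and it fixes any endpoint that already equals $\omega$ near the crossings. Its track at $t=1$ can be appended, reversed, to the final path. We may therefore assume that $\omega_t=\omega$ near the crossings.

**The homotopy.** Choose integral classes $A_j$ whose duals are positive multiples of classes close to $[\omega]$ and span a cone containing $[\omega]$ in its interior. They have positive square and pair positively with $\mathcal E$ and with the $S_i$.

On a blow-up of a rational or ruled manifold, an integral class $B$ with $B^2>0$ and $\omega(B)>0$ has $\mathrm{Gr}(qB)\ne0$ for all large $q$ [M1, Lemma 2.2]. After passing to multiples, each $A_j$ is therefore $S$-good and satisfies $A_j\cdot S_i+c_1(S_i)>0$ for all $i$.

For each $j$ fix a set $\mathbf x^j$ of $k(A_j)$ points off $S$. By (F4), and (F3) with $K=S$, choose a path of $\omega_t$-tame structures $J_t$ that make $S$ holomorphic and for which every $(J_t,\mathbf x^j)$ is general.

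Fix $t$. By (F2) and Lemma 3, each $A_j$ is represented by a cycle with no inner part, whose components are embedded and have nonnegative square. For small $\epsilon>0$, the class $[\omega]-\epsilon[\omega_t]$ lies in our cone. By Lemma 6, some closed form $\theta_t$ in class $[\omega]$ tames $J_t$. At the ends take $\theta_0=\omega_0$ and $\theta_1=\omega_1$.

Taming is open in $J$ and convex in the form. A partition of unity in $t$ thus gives a smooth path $\Omega_t$ from $\omega_0$ to $\omega_1$, in class $[\omega]$, with $\Omega_t$ taming $J_t$. The forms
$$(1-s)\,\omega_t+s\,\Omega_t$$
tame $J_t$. So they are symplectic and positive on $S$, and they give the required homotopy.

**The last assertion.** Suppose $\omega_1=\omega$ near $S$. Straighten $\Omega_t$ so that it equals $\omega$ on a neighborhood $U$ of the crossings. Let $\chi_i\ge0$ be a function on $S_i$ that vanishes near the crossings and is positive outside $U$. With fiber norms $r_i$ and angular forms $\alpha_i$ on $N_i$, define near $S$
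$$\mu=\sum\chi_ir_i^2\alpha_i,\qquad \tau_{u,t}=(1-u)\Omega_t+u\omega+R\,u(1-u)t(1-t)\,d\mu .$$
Along $S_i$, the form $d\mu$ has $TS_i$ in its kernel, and it is positive on the normal plane where $\chi_i>0$. The linear part of $\tau_{u,t}$ is symplectic on $U$, and also for $(u,t)$ near the boundary of the square. By compactness, for large $R$ all the $\tau_{u,t}$ are symplectic near $S$ and positive on $S$.

The form $\partial_u\tau_{u,t}$ has zero integral over each $S_i$. It vanishes near the crossings and for $t=0,1$. So near $S$ it has a smooth family of primitives $\kappa_{u,t}$ with the same vanishing. By adding differentials of fiberwise linear functions, make $\kappa_{u,t}$ vanish on the $\tau_{u,t}$-orthogonal of each $TS_i$.

The Moser field $X$, defined by $\iota_X\tau_{u,t}=-\kappa_{u,t}$, is then tangent to $S$. Cut it off away from $S$ and let $\phi_{u,t}$ be its flow in $u$. The forms $(\phi_{u,t})_*\Omega_t$ deform the path $\Omega_t$, with fixed endpoints and fixed class, to one equal to $\omega$ near $S$. ∎

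## 7. Why case (v) needs (†)

Attach four genus-two pieces symmetrically around the equator of a sphere. The quarter turn $\varrho$ fixes the poles $x_\pm$, and all its other orbits have length four. In one piece $U$, choose two nonseparating curves that cobound a genus-one subsurface $W$. Let $\psi$ be the product of opposite Dehn twists along them, and put $\phi=\varrho\psi$. We take these maps area preserving.

The mapping torus $Y$ of $\phi$ has $H_1(Y)=\mathbb Z\xi\oplus H_1(U)$, where $\xi$ is the class of the orbit of either pole. All other periodic orbits have period divisible by four. Those of period four have class $4\xi$, or class $4\xi+a$ if they meet $W$. Here $a$ is the primitive class of a twisting curve. The orbits in class $4\xi+a$ have total fixed point index $\chi(W)=-2$.

Perturb $\phi$ slightly to make it nondegenerate. These statements persist for orbits of period at most seven, and $x_\pm$ remain elliptic. Put
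$$M=S^1\times Y,\qquad \omega=\omega_\phi+ds\wedge dt,\qquad S=\emptyset,\qquad A=[S^1]\times(7\xi+a),$$
where $\omega_\phi$ is the closed form induced by the area form. The class $A$ is primitive, and $\mathcal E=\emptyset$ because $M$ is aspherical.

Take an $S^1$-invariant compatible $J$ that preserves the fibers and has $J\partial_s=\partial_t$. Then $\omega_\phi$ is nonnegative on complex lines and vanishes on $A$. So the cycles in class $A$ are sums of tori $S^1\times(\text{orbit})$. Each consists of one orbit of class $4\xi+a$, together with $x_+$ and $x_-$ with multiplicities adding up to three.

In Taubes's count, a simple orbit is weighted by its fixed point index, and an elliptic orbit has weight $1$ at every multiplicity [H, §2.6]. Hence $\mathrm{Gr}(A)=4\cdot(-2)\neq0$. So $A$ satisfies every hypothesis of (v) except (†).

Suppose there were embedded, possibly disconnected, $J_n$-holomorphic representatives of $A$ with $J_n\to J$. A limit cycle contains one of the polar tori $T$ with multiplicity at least two. The components near $T$ are tori, by adjunction. Since $M$ is aspherical, a subsequence of them converges to unbranched covers of $T$. These covers are regular because $\phi$ is nondegenerate [H, §2.6].

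By uniqueness in the implicit function theorem, all these components cover the single $J_n$-torus obtained by deforming $T$. Their total degree is at least two, which contradicts embeddedness. Thus $A$ has no embedded holomorphic representative for any structure near $J$, and the residual set in (v) does not exist.
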